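\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\OCp}{\mathcal{O}_{\C_p}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\V}{\mathcal{V}_{n,n}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Her}{\mathrm{Her}_n}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[A short construction of the Eisenstein measure]{A short construction of the $p$-adic Eisenstein measure for vector-weight automorphic forms}
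\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Eischen's theorem that Siegel Eisenstein series on $U(n,n)$, in all weights $k\geq n$, are interpolated together with their vector-weight derivatives by one $p$-adic measure. Earlier proofs quote the meromorphic continuation of Eisenstein series, Shimura's confluent hypergeometric functions, and Shimura's theory of Siegel series. We use none of these. Once the section at $p$ has removed the singular Fourier coefficients, an integration by parts handles the infinite places and a rank argument handles the finite ones.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Since the work of Serre and Katz \cite{Ser,Kat}, many constructions of $p$-adic $L$-functions have begun with a measure whose moments are Eisenstein series. For unitary groups one needs such a measure for vector weights as well as scalar ones. Eischen \cite{Eis14} constructed it on $U(n,n)$, for a CM field $K$ with maximal totally real subfield $E$. Her measure $\mu_{\fb,n}$ lives on the group
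\[
\mathcal{G}_n=\bigl((\OO_K\otimes\Z_p)^\times\times\GL_n(\OO_E\otimes\Z_p)\bigr)/\overline{\OO_K^\times},
\]
and it interpolates the Eisenstein series $G_{k,\nu,F}$ of every weight $(k,\nu)$ with $k\geq n$.

The purpose of this paper is to give a simpler proof of that result, \cite[Theorem 14]{Eis14}. It appears below as Theorem \ref{main}. The hypotheses are unchanged. In particular, we include the weights $n\leq k\leq 2n$, where the Eisenstein series is outside its range of absolute convergence. The interpolation of vector-weight forms and of their values at CM points \cite[Theorem 15]{Eis14} follows in Corollary \ref{vector}.

The measure exists because each Fourier coefficient is a fixed, finite, $p$-integral combination of point masses. The work lies in proving this property of the coefficients. The section at $p$ kills every coefficient whose index $\beta$ is a singular matrix, and we use the invertibility of $\beta$ at every other place.
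\begin{enumerate}
\item At an infinite place, we divide by $\det\beta$ and integrate by parts against $\det(\partial/\partial x)$. Each such step gains a factor $\det(1+x^2)^{-1/2}$. This continues the Fourier coefficients, and with them the series, to all $s$ (Lemma \ref{arch}).
\item At a finite place, all matrices near $\beta$ are equivalent to $\beta$, so the local coefficient is a polynomial. None of these matrices has rank less than $n$, and at an unramified place this gives the polynomial $n$ explicit zeros. They account for the $n$ normalizing $L$-functions. At almost all places the degree is at most $n$, so no other factor remains (Lemma \ref{fin}).
\end{enumerate}

\subsection{Context and earlier work}
The first Eisenstein measure on $U(n,n)$ is due to Harris, Li, and Skinner \cite{HLS}. Eischen allowed the scalar weight to vary in \cite{Eis15} and treated vector weights in \cite{Eis14}. The measure is used to construct $p$-adic $L$-functions in \cite{EHLS}, and Marcil \cite{Mar} has recently given a $P$-ordinary version.

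Every construction known to us takes its Fourier coefficients from Shimura. The proof in \cite{Eis14} uses four inputs:
\begin{itemize}
\item the meromorphic continuation of Siegel Eisenstein series;
\item the archimedean coefficients of \cite{Shi83}, which rest on the theory of confluent hypergeometric functions on tube domains \cite{Shi82};
\item the factorization of Siegel series \cite[Theorem 13.6 and Proposition 19.2]{Shi97};
\item sections at $p$ obtained by partial Fourier transform \cite[Lemma 10]{Eis15}, whose transformation law must afterwards be relaxed.
\end{itemize}
Here the first three are replaced by Lemmas \ref{arch} and \ref{fin}, each proved in under a page, and the fourth by formula \eqref{fp}. Apart from textbook facts (approximation theorems, the gamma integral of a cone, and absolute convergence for $\Re(s)$ large), the proof of Theorem \ref{main} quotes only the $q$-expansion principle. That principle is already needed to specify the $p$-adic forms in the statement, and it contains no information about Eisenstein series.

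\subsection{Overview of the paper}
Section \ref{conv} fixes notation and states the $q$-expansion principle. Section \ref{eis} proves the two lemmas and computes the Fourier expansions. Section \ref{diff} recalls the differential operators, which enter only in Corollary \ref{vector}. Section \ref{meas} constructs the measure. Section \ref{rem} comments on large weights and on the case $n=1$.

\subsection{Acknowledgement of sources}
The passage from $q$-expansions to a measure is the method of Serre and Katz. The theorem and its normalizations are Eischen's. Up to the form of the estimates, the statements of our two lemmas are special cases of Shimura's results; our contribution is the short route to them and to the theorem.

The devices we use also have precedents. Sections supported on the big cell are standard, and are used for $p$-adic interpolation in \cite{LR}; compare the twisting in \cite{BS}. Maass \cite{Maa} used determinantal differential operators to separate nonsingular from singular Fourier terms. The truncation of nondegenerate $p$-adic Whittaker integrals goes back to Karel \cite{Kar}. Reading values of a Siegel series as representation densities is Siegel's idea; see \cite{CY} for a modern use. The vanishing of nondegenerate coefficients for spaces of small dimension is familiar from the Weil representation \cite{KS}.

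\section{Conventions and background}\label{conv}

\subsection{Conventions}
Let $p$ be a prime, unramified in $K$, such that every prime of $E$ above $p$ splits in $K$. Fix a CM type $\Sigma$ and embeddings of $\bar\Q$ in $\C$ and $\C_p$. Write $\A$ for the adeles of $E$, $\Delta\in\Z$ for the discriminant of $K$, and $h_K$ for its class number. Put $\OO_{K,p}=\OO_K\otimes\Z_p$, $\OO_{E,p}=\OO_E\otimes\Z_p$, $\N=\N_{K/E}$, and $|\cdot|_K=|\N(\cdot)|_E$. Fix an ideal $\fb$ of $\OO_E$ prime to $p$, and a finite idele $b$ generating it, with $b_p=1$.

For a finite place $v$ of $E$, let $q_v$ be the size of the residue field, $\pi_v$ a uniformizer, and $\fr_v$ the product of the primes of $K$ above $v$. Put $\tau(v)=1$ if $v$ splits in $K$ and $\tau(v)=-1$ if $v$ is inert.

Write $x^*={}^t\bar x$. Let $S=\Her(K)$ be the space of hermitian matrices, $S_v=S\otimes_EE_v$, and $S_\A=S\otimes_E\A$. For $v$ finite, the lattice $\Lambda_v=\Her(\OO_{K,v})$ has volume $1$. For $v$ infinite we use Lebesgue measure in the coordinates $x_{jj}$, $\Re x_{jl}$, $\Im x_{jl}$ ($j<l$). Let $\e=\prod\e_v$ be the character of $\A/E$ with $\e_v(t)=e^{2\pi it}$ at infinite places. The dual of $\Lambda_v$ under $\e_v(\tr\beta x)$ is denoted $\Lambda_v^\vee$. Its entries lie in the inverse different of $K$, so
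\[
\Delta\Lambda_v^\vee\subseteq\Lambda_v\subseteq\Lambda_v^\vee .
\]
Choosing one prime of $K$ above each $v\mid p$ identifies the self-dual lattice $\Lambda_p=\prod_{v\mid p}\Lambda_v$ with $M_n(\OO_{E,p})$.

\subsubsection{Hecke characters}\label{hecke}
For $k\in\Z$ and $\nu\in\Z^\Sigma$, put
\[
\N_{k,\nu}(x)=\prod_{\sigma\in\Sigma}\sigma(x)^{k+\nu(\sigma)}\,\bar\sigma(x)^{-\nu(\sigma)}.
\]
This defines a character of $K^\times$, of $(K\otimes\R)^\times$, and of $\OO_{K,p}^\times$. On $E^\times$ it is $\N_{E/\Q}^k$. A Hecke character $\psi$ of $K$ has \emph{type $(k,\nu)$} if it is unramified outside $p$ and $\psi_\infty=\N_{k,\nu}^{-1}$. Its values on ideals prime to $p$ are algebraic, of absolute value $|\psi(\fa)|=\N_{K/\Q}(\fa)^{k/2}$.

Let $\mathcal{X}$ be the inverse limit of the ray class groups of $K$ modulo $p^r$. The map $a\mapsto(a)$ identifies $\OO_{K,p}^\times/\overline{\OO_K^\times}$ with an open subgroup $\mathcal{X}^0$ of index $h_K$. An ideal prime to $p$ has its class in $\mathcal{X}^0$ exactly when it is principal. For $a\in K^\times$ prime to $p$ we have
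\begin{equation}\label{principal}
\psi((a))^{-1}=\psi_p(a)\,\N_{k,\nu}(a)^{-1}.
\end{equation}
Hence $\fa\mapsto\psi(\fa)^{-1}$ extends to a continuous character $\hat\psi:\mathcal{X}\to\OCp^\times$.

A finite-order character of $\OO_{K,p}^\times$ that agrees with $\N_{k,\nu}$ on $\OO_K^\times$ is the restriction of exactly $h_K$ characters of type $(k,\nu)$, and these differ by class group characters. Since $\OO_E^\times$ has finite index in $\OO_K^\times$, the character $\N_{1,0}$ has finite order on $\OO_K^\times$. So characters of type $(k,0)$ exist for arbitrarily large $k$.

\subsection{Automorphic forms on unitary groups}
Put
\[
\eta=\begin{pmatrix}0&-1_n\\1_n&0\end{pmatrix},\qquad
\nn(x)=\begin{pmatrix}1_n&x\\0&1_n\end{pmatrix},\qquad
m(h,\lambda)=\begin{pmatrix}(h^*)^{-1}&0\\0&\lambda h\end{pmatrix}.
\]
Let $GU$ be the group over $E$ defined by $g\eta g^*=\omega(g)\eta$, and let $U=\ker\omega$. The lower blocks of $g$ are written $(c_g\ d_g)$, and $\mathcal{P}\subset U$ is the parabolic subgroup $c_g=0$. The group $U(E)$ acts on
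\[
\mathcal{H}=\{z=u+iy:\ u,y\in\Her(\C)^\Sigma,\ y>0\},
\]
with automorphy factors
\[
j(\gamma,z)=\det(c_\gamma z+d_\gamma),\qquad
J(\gamma,z)=\det(c_\gamma z+d_\gamma)^{k+\nu}\det(\bar c_\gamma\,{}^tz+\bar d_\gamma)^{-\nu}.
\]
In expressions involving $z$, $u$, or $y$, a product over $\Sigma$ is understood.

Fix a finite idele $\lambda$ of $E$ with $\lambda_p=1$, and let $U_\lambda=U(\A_f)\,m(1,\lambda)$. A \emph{cusp} is an element $m=m(h,\lambda)$ with $h\in\GL_n(\A_{K,f})$ and $h_p=1$. Let $\mathcal{K}_r\subset U(\A_f)$ be the group of those $g$ for which $m(1,b)\,g\,m(1,b)^{-1}$ is integral and $g_p\equiv\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)\bmod p^r$. Then
\begin{equation}\label{approx}
U_\lambda=U(E)\cdot\{\text{cusps}\}\cdot\mathcal{K}_r .
\end{equation}
Indeed, Hilbert's Theorem 90 gives an $m(h,\lambda)$ with any required determinant, strong approximation for $SU(n,n)$ moves the given element to it, and weak approximation for $\GL_n(K)$ removes $h_p$.

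A \emph{holomorphic form of weight $(k,\nu)$} is a function $f$ on $\mathcal{H}\times U_\lambda/\mathcal{K}_r$, for some $r$, that is holomorphic in $z$ and satisfies $f(\gamma z,\gamma g)=J(\gamma,z)f(z,g)$ for $\gamma\in U(E)$. If $n=1$ and $E=\Q$, we also require holomorphy at the boundary. The $q$-expansion of $f$ at $m$ is the Fourier expansion of $f(z,m)$ in the functions $q^\beta=e^{2\pi i\tr\beta z}$, $\beta\in S$.

The quotient $U(E)\backslash\mathcal{H}\times U_\lambda/\mathcal{K}_r$ is a union of components of a PEL moduli space (a stack if the level is not neat), with $\lambda$ recording the polarization. The Shimura variety of \cite{HLS} is a finite disjoint union of such pieces, with $\lambda$ a unit idele. Since $\lambda$ is arbitrary, it suffices to treat one piece.

Let $\OO\subset\OCp$ be the ring of integers of any finite extension of $\Q_p$ over which this moduli space and the Mumford objects at its cusps are defined. A \emph{$p$-adic ring} is an $\OO$-algebra $R=\varprojlim R/I$, where $I$ runs over open ideals, each containing a power of $p$. This includes profinite rings and $p$-adically complete rings. As in \cite[Chapter 8]{Hid04}, the ring of $p$-adic automorphic forms is $\V(R)=\varprojlim\V(R/I)$, where $\V(R/I)$ is the ring of functions on the Igusa tower over $R/I$.

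\begin{thm}[The $q$-expansion principle]\label{qexp}\leavevmode
\begin{enumerate}
\item[(a)] Let $R$ be an $\OO$-algebra in which $p$ is nilpotent. An element of $\V(R)$ is determined by its $q$-expansions at the cusps. If their coefficients lie in a subalgebra $R'$, the element lies in $\V(R')$.
\item[(b)] A holomorphic form whose $q$-expansions at all cusps have coefficients in $\bar\Q\cap\OCp$ defines an element of $\V(\OCp)$ with the same $q$-expansions.
\end{enumerate}
\end{thm}

The $p$-adic principle is due to Hida \cite[Section 8.4]{Hid04}, \cite[Corollary 10.4]{Hid05}; see also \cite[Section 2]{HLS}. The algebraic principle and the comparison with analytic expansions are in \cite[Section 7.1.2]{Lan13} and \cite{Lan12}. By weak approximation, as in \eqref{approx}, cusps with $h_p=1$ suffice at each level of the tower.

\section{Eisenstein series on unitary groups}\label{eis}

In this section $k\geq n$, $\psi$ has type $(k,\nu)$, and $\phi$ is a locally constant complex function on $\GL_n(\OO_{E,p})$, extended by zero to $S_p=\prod_{v\mid p}S_v$. For a cusp $m=m(h,\lambda)$ and $\beta\in S$, put
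\[
\beta_m=b\lambda^{-1}h^{-1}\beta\,(h^*)^{-1},\qquad
\delta_m=|\lambda|_E^{-n^2}\,|\det h|_K^{-n}\in\Z_{(p)}^\times .
\]
Let $L_m$ be the lattice of $\beta\in S$ with $\beta\in\Lambda_p$ and $\beta_m\in\Lambda_v^\vee$ for all finite $v\nmid p$. Let $L_m^+$ be the set of totally positive definite $\beta\in L_m$ that lie in $\GL_n(\OO_{E,p})$.

\begin{thm}\label{fourier}
The series $G_{\psi,\phi}(z,g;s)$ defined in \eqref{Gdef} below is entire in $s$. Its value $G_{\psi,\phi}$ at $s=0$ is a holomorphic form of weight $(k,\nu)$, with $q$-expansion at $m$ equal to
\begin{equation}\label{expansion}
\sum_{\beta\in L_m^+}\ \sum_{\fa}c_m(\beta,\fa)\,\psi(\fa)^{-1}\phi(\beta)\,\N_{E/\Q}(\det\beta)^{k-n}\,q^\beta .
\end{equation}
Here $\fa$ runs over the fractional ideals of $K$ prime to $p$. The numbers $c_m(\beta,\fa)\in\delta_m\Z$ do not depend on $k,\nu,\psi,\phi$, and for given $m$ and $\beta$ only finitely many are nonzero.
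\end{thm}

The proof takes up the rest of the section.

\subsection{Local sections and their Fourier coefficients}
Put $\psi_s=\psi|\cdot|_K^{-s}$. A \emph{section} at a finite place $v$ is a locally constant function $f_v$ on $GU(E_v)$ with
\[
f_v(\nn(x)\,m(h,t)\,g)=\psi_s(\det h)f_v(g).
\]

\subsubsection{The infinite places}
For $x,\beta\in\Her(\C)$ and $\alpha,\alpha'\in\C$, put
\[
\Phi(x)=\det(1-ix)^{-\alpha}\det(1+ix)^{-\alpha'},\qquad
\xi(\beta;\alpha,\alpha')=\int\Phi(x)e^{-2\pi i\tr\beta x}\,dx,
\]
using the branches equal to $1$ at $x=0$. Write $\|x\|^2=\tr x^2$, and set
\[
\Gamma_n(\alpha)=\pi^{n(n-1)/2}\prod_{j=0}^{n-1}\Gamma(\alpha-j),\qquad
C_\alpha=\frac{2^{n(1-n)}(2\pi)^{n\alpha}}{\Gamma_n(\alpha)}.
\]
Then $C_\alpha$ is entire in $\alpha$, and $C_k\neq0$ because $k\geq n$.

\begin{lem}\label{arch}
Let $\det\beta\neq0$. The integral $\xi$ converges for $\Re(\alpha+\alpha')>n^2$ and extends to an entire function of $(\alpha,\alpha')$. For all integers $M,M'\geq0$,
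\[
|\xi(\beta;\alpha,\alpha')|\ll|\det\beta|^{-M}(1+\|\beta\|)^{-M'},
\]
uniformly in $\beta$ and locally uniformly on $\Re(\alpha+\alpha')>n^2-M$. Finally,
\[
\xi(\beta;\alpha,0)=\begin{cases}C_\alpha(\det\beta)^{\alpha-n}e^{-2\pi\tr\beta}&\text{if }\beta>0,\\0&\text{otherwise.}\end{cases}
\]
\end{lem}

\begin{proof}
For a polynomial $Q$ on $\Her(\C)$, let $Q(\partial)$ be the constant coefficient operator with $Q(\partial)e^{\tr\beta x}=Q(\beta)e^{\tr\beta x}$. Fix $x$, and put $g=(1+x^2)^{1/4}$. The matrix $T=g(1-ix)^{-1}g$ is unitary, and for small hermitian $w$,
\[
\Phi(x+gwg)=\Phi(x)\,\det(1-iTw)^{-\alpha}\det(1+iT^*w)^{-\alpha'}.
\]
The unitary group is compact, so each derivative at $w=0$ of the last two factors is bounded independently of $x$, locally uniformly in $(\alpha,\alpha')$.

In the variable $w$, the operator $\det(\partial)$ becomes $(\det g)^{-2}\det(\partial_w)$. The operator $Q(\partial)$ becomes $Q(g^{-1}\partial_wg^{-1})$, whose coefficients are bounded because $g\geq1$. Therefore
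\[
|Q(\partial)\det(\partial)^M\Phi(x)|\ll|\Phi(x)|\det(1+x^2)^{-M/2}\ll\det(1+x^2)^{-(M+\Re(\alpha+\alpha'))/2}.
\]
Since $\det(1+x^2)\geq1+\|x\|^2$, this is integrable when $M+\Re(\alpha+\alpha')>n^2$. For $\Re(\alpha+\alpha')>n^2$, integration by parts now gives
\[
Q(2\pi i\beta)\det(2\pi i\beta)^M\,\xi(\beta;\alpha,\alpha')=\int\bigl(Q(\partial)\det(\partial)^M\Phi\bigr)(x)\,e^{-2\pi i\tr\beta x}\,dx .
\]
The right side is holomorphic on $\Re(\alpha+\alpha')>n^2-M$ and bounded in $\beta$. Taking $Q=1$ gives the continuation, and varying $Q$ gives the estimate.

The gamma integral \cite[Section VII.1]{FK} states that, for $\Re(\alpha)>n-1$,
\[
\int_{\beta>0}(\det\beta)^{\alpha-n}e^{-2\pi\tr\beta(1-ix)}\,d\beta=(2\pi)^{-n\alpha}\,\Gamma_n(\alpha)\det(1-ix)^{-\alpha}.
\]
The self-dual measure is $2^{n(n-1)/2}$ times ours. So Fourier inversion gives the formula for $\xi(\beta;\alpha,0)$ when $\Re(\alpha)$ is large, and both sides of that formula are entire.
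\end{proof}

\subsubsection{The places above $p$}
Let $\check\phi(x)=\int_{S_p}\phi(\beta)\e_p(\tr\beta x)\,d\beta$. Define
\begin{equation}\label{fp}
f_p(g)=\psi_s\bigl(\omega(g)^{-n}\det c_g\bigr)\,\check\phi(c_g^{-1}d_g)
\end{equation}
if $c_g$ is invertible, and $f_p(g)=0$ otherwise. This has the transformation law of a section, and Fourier inversion gives
\begin{equation}\label{coefp}
\int_{S_p}f_p(\eta\nn(x))\,\e_p(-\tr\beta x)\,dx=\phi(\beta).
\end{equation}

To find the level, choose $r\geq1$ such that $\phi$ is constant modulo $p^r$ and $\psi_p$ is trivial on $1+p^r\OO_{K,p}$. Then $\check\phi$ is supported in $p^{-r}\Lambda_p$ and is $\Lambda_p$-periodic. For $x\in p^{-r}\Lambda_p$ and $\gamma\in\mathcal{K}_{2r}$, write $(1\ x)\gamma_p=(c\ d)$. Then $c\equiv1\bmod p^r$ and $d-x$ is integral, so $c^{-1}d\in x+\Lambda_p$. Thus $\mathcal{K}_{2r}$ preserves the set where $c_g^{-1}d_g\in p^{-r}\Lambda_p$, and it preserves the values of $f_p$ there. As $f_p$ vanishes elsewhere, it is right invariant under $\mathcal{K}_{2r}$ for every $s$.

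\subsubsection{The finite places away from $p$}
For $v\nmid p$ we take the spherical section
\[
f_v(g)=\psi_s\bigl(\omega(g)^{-n}\,\mathfrak{i}(g)\bigr),
\]
where $\mathfrak{i}(g)$ is the fractional ideal generated by the $n\times n$ minors of $(c_g\ \ b_v^{-1}d_g)$. It is right invariant under the $v$-component of $\mathcal{K}_r$.

For $x\in S_v$, the $n\times n$ minors of $(1\ x)$ are, up to sign, $1$ and the minors of $x$ of all sizes. They generate an ideal stable under conjugation, which is therefore $\fr_v^{-\ell(x)}$ for an integer $\ell(x)\geq0$. Thus
\begin{equation}\label{fv}
f_v(\eta\nn(b_vx))=X_v^{\ell(x)},\qquad X_v=\psi_s(\fr_v)^{-1}.
\end{equation}
The function $\ell$ is unchanged by translation by $\Lambda_v$, by multiplication by $\OO_{E,v}^\times$, and by $x\mapsto g^*xg$ for $g\in\GL_n(\OO_{K,v})$. Its level sets are compact, and it vanishes exactly on $\Lambda_v$. On $\pi_v^{-r}\Lambda_v$ it is at most $2rn$, and at most $rn$ if $v$ is unramified in $K$.

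The \emph{Siegel series} is the formal power series
\[
B_v(\beta;X)=\int_{S_v}X^{\ell(x)}\,\e_v(-\tr\beta x)\,dx .
\]
By translation invariance, it vanishes unless $\beta\in\Lambda_v^\vee$. Put
\[
Z_v(X)=\prod_{j=0}^{n-1}\bigl(1-\tau(v)^jq_v^jX\bigr)
\]
if $v$ is unramified in $K$, and $Z_v=1$ otherwise.

\begin{lem}\label{fin}
Let $\beta\in\Lambda_v^\vee$ with $\det\beta\neq0$, and put $d=\ord_v(4\Delta^{n+1}\det\beta)\geq0$. Then
\[
B_v(\beta;X)=Z_v(X)P_v(\beta;X),\qquad P_v(\beta;X)\in1+X\Z[X],
\]
and $P_v=1$ if $d=0$. If $A\geq1$ and $|X|\leq q_v^A$, then $|P_v(\beta;X)|\leq q_v^{2d(n^2+2nA)}$.
\end{lem}

\begin{proof}
We drop the index $v$, so that $\OO_E$ and $\OO_K$ denote the completed rings. Each coefficient of $B$ is a finite sum of roots of unity of order dividing a power of $q$. The sum is Galois invariant, since $\ell(tx)=\ell(x)$ for integers $t$ prime to $q$. So $B\in1+X\Z[[X]]$.

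\emph{Step 1: $B$ is a polynomial.} Put $r=d+1$, and let $\beta'\in\pi^r\Lambda^\vee$. Cramer's rule and $\Delta\Lambda^\vee\subseteq\Lambda$ give $\beta'\beta^{-1}\in4\pi M_n(\OO_K)$. Since $(1+4T)^{1/2}\in\Z[[T]]$, the binomial series defines $g=(1+\beta'\beta^{-1})^{1/2}\in\GL_n(\OO_K)$. Term by term we have $\beta g^*=g\beta$, so
\[
g\beta g^*=\beta+\beta'.
\]
Hence every element of $\beta+\pi^r\Lambda^\vee$ is invertible and has the same Siegel series as $\beta$. Averaging over this coset gives
\begin{equation}\label{trunc}
B(\beta;X)=\int_{\pi^{-r}\Lambda}X^{\ell(x)}\,\e(-\tr\beta x)\,dx,
\end{equation}
which is a polynomial.

\emph{Step 2: the zeros of $B$.} Suppose that $v$ is unramified in $K$, and let $\vartheta$ generate the inverse different of $E_v$. We use the Gauss integral
\begin{equation}\label{gauss}
\int_{\OO_K^n}\e(\vartheta\,w^*xw)\,dw=(\tau/q)^{\ell(x)},
\end{equation}
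where $\OO_K$ has volume $1$. To check it, note that the trace form of $\OO_K/\OO_E$ is perfect. So some value $w^*xw$ generates the same ideal as the entries of $x$. Splitting off $w$ and repeating, we diagonalize $x$ under $\GL_n(\OO_K)$. Both sides of \eqref{gauss} then factor, and we may assume $n=1$. Every unit of $\OO_E$ is the norm of a unit. Counting valuations therefore shows that the norm carries $dw$ to the measure with density $(1-\tau/q)\sum_{i\geq0}\tau^i\mathbf{1}_{\pi^i\OO_E}$. The integral is thus $(1-\tau/q)\sum_{i\geq\ell(x)}(\tau/q)^i$, which proves \eqref{gauss}.

Insert the $j$-th power of \eqref{gauss} into \eqref{trunc}:
\[
B\bigl(\beta;(\tau/q)^j\bigr)=\int_{M_{n\times j}(\OO_K)}\int_{\pi^{-r}\Lambda}\e\bigl(\tr((\vartheta WW^*-\beta)x)\bigr)\,dx\,dW .
\]
The inner integral vanishes unless $\vartheta WW^*\in\beta+\pi^r\Lambda^\vee$. For $0\leq j<n$ this never happens, because $WW^*$ is singular and the coset consists of invertible matrices. So $B$ vanishes at the $n$ distinct roots of $Z$. The quotient $P=B/Z$ is a polynomial, and it lies in $1+X\Z[X]$ because $Z(0)=1$.

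\emph{Step 3: the size of $P$.} If $d=0$, then $v\nmid\Delta$, since $\Delta^n\det\beta$ is integral. Also $r=1$, so $\deg B\leq n$ by \eqref{trunc}, and hence $P=1$. If $d\geq1$, then $r\leq2d$. On the circle $|X|=q^A$ we have $|Z|\geq1$, so \eqref{trunc} gives $|P|\leq|B|\leq q^{rn^2+2rnA}$. The maximum principle finishes the proof.
\end{proof}

\subsection{Global Fourier coefficients}
Let $f=f_p\prod_{v\nmid p\infty}f_v$. For $\Re(s)$ large, the Siegel Eisenstein series
\[
\mathcal{E}(z,g;s)=(\det y)^s\sum_{\gamma\in\mathcal{P}(E)\backslash U(E)}f(\gamma g)\,J(\gamma,z)^{-1}|j(\gamma,z)|^{-2s}
\]
converges absolutely and locally uniformly. It transforms with weight $(k,\nu)$, and its level is independent of $s$. In this range we define
\begin{equation}\label{Gdef}
G_{\psi,\phi}(z,g;s)=\frac{\mathcal{E}(z,g;s)}{\mathcal{D}(s)},\qquad
\mathcal{D}(s)=\frac{(i^{-nk}C_k)^{[E:\Q]}}{\vol(S_\A/S)\,\N_{E/\Q}(\fb)^{n^2}}\prod_{v\nmid p\infty}Z_v(X_v).
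\end{equation}

\begin{proof}[Proof of Theorem \ref{fourier}]
Let $m=m(h,\lambda)$ be a cusp, and let $\Re(s)$ be large. By \eqref{fp}, only cosets with $c_\gamma$ invertible contribute at $m$. These are represented by the elements $\eta\nn(x)$ with $x\in S$. Thus
\[
\mathcal{E}(z,m;s)=(\det y)^s\sum_{x\in S}f(\eta\nn(x)m)\,\det(z+x)^{-k}\,|\det(z+x)|^{-2s}.
\]
We apply Poisson summation for $S\subset S_\A$. The summand extends to a factorizable function on $S_\A$. By the convergence of $\mathcal{E}$, this function is integrable and its periodization is continuous. So Poisson summation is valid provided that the dual series converges absolutely, which we check below.

The Fourier transform at $\beta\in S$ is a product of local factors. The factor at $p$ is $\phi(\beta)$, by \eqref{coefp}. We may therefore assume $\beta\in\GL_n(\OO_{E,p})$, and in particular $\det\beta\neq0$.

At the other finite places, use
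\[
\eta\,\nn(x)\,m(h,\lambda)=m\bigl((\lambda h^*)^{-1},\lambda\bigr)\,\eta\,\nn(\lambda h^*xh)
\]
and take $b^{-1}\lambda h^*xh$ as the new variable. Let $\fa_m$ be the ideal of $\det(\lambda h^*)$. By \eqref{fv}, these places contribute
\[
\psi_s(\fa_m)^{-1}\,\delta_m\,\N_{E/\Q}(\fb)^{-n^2}\prod_{v\nmid p\infty}B_v(\beta_m;X_v).
\]
This is zero unless $\beta\in L_m$.

At each infinite place, the substitution $x\mapsto y^{1/2}xy^{1/2}-u$ gives the factor
\[
i^{-nk}(\det y)^{n-k-2s}\,e^{2\pi i\tr\beta u}\,\xi(y^{1/2}\beta y^{1/2};k+s,s).
\]
Dividing by $\mathcal{D}(s)$ and using Lemma \ref{fin}, we find
\begin{multline}\label{alls}
G_{\psi,\phi}(z,m;s)=\delta_m\,\psi_s(\fa_m)^{-1}(\det y)^{n-k-s}\sum_{\beta\in L_m\cap\GL_n(\OO_{E,p})}\phi(\beta)\,e^{2\pi i\tr\beta u}\\
\times\prod_{v\nmid p\infty}P_v(\beta_m;X_v)\prod_{\sigma\in\Sigma}C_k^{-1}\,\xi\bigl(y_\sigma^{1/2}\sigma(\beta)y_\sigma^{1/2};k+s,s\bigr).
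\end{multline}
The product over $v$ is finite, so each term is entire in $s$ by Lemma \ref{arch}.

Now let $(z,s)$ range over any compact subset of $\mathcal{H}\times\C$. Then $|X_v|\leq q_v^A$ for some $A$ independent of $v$. By Lemma \ref{fin} and the product formula, the product over $v$ is $O(|\N_{E/\Q}\det\beta|^M)$ for every sufficiently large $M$. By Lemma \ref{arch} with the same $M$, the term of index $\beta$ is $O\bigl(\prod_\sigma(1+\|\sigma(\beta)\|)^{-M'}\bigr)$ for every $M'$. So \eqref{alls} converges absolutely and uniformly on the compact set. This justifies the Poisson summation and shows that $G_{\psi,\phi}(z,m;s)$ is entire. By \eqref{approx} the same holds at every $g\in U_\lambda$, and the transformation laws persist by analytic continuation.

At $s=0$, the last formula of Lemma \ref{arch} turns \eqref{alls} into \eqref{expansion}. The numbers $c_m(\beta,\fa)$ are given by the following identity in the group ring of fractional ideals:
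\begin{equation}\label{cdef}
\sum_\fa c_m(\beta,\fa)[\fa]=\delta_m\,[\fa_m]\prod_{v\nmid p\infty}P_v\bigl(\beta_m;[\fr_v]\bigr).
\end{equation}
They have the stated properties by Lemma \ref{fin}. The series \eqref{expansion} is holomorphic in $z$. Its coefficients grow polynomially, which gives holomorphy at the boundary when $n=1$ and $E=\Q$ \cite[Theorem 2.1.4]{Miy}.
\end{proof}

\begin{rmk}[Comparison of notation]
Eischen's unitary character is $\chi=\psi|\cdot|_K^{k/2}$, her complex variable is our $s+k/2$, and her $\tilde F(1,{}^t\beta)$ is our $\phi(\beta)$. The Euler product in $\mathcal{D}(s)$ is her $\prod_{j<n}L^p(k+2s-j,\chi_E^{-1}\tau^j)^{-1}$. So \eqref{expansion} at $m=1$ is the normalized expansion of \cite[Proposition 8]{Eis14}, and $G_{\psi,\phi}$ is her $G_{k,\nu,\chi,\tilde F}$. Her sections carry an extra power of $|\omega(g)|_E$, which is constant on $U_\lambda$ and equals $1$ when $\lambda$ is a unit idele. The $p$-adic unit $\delta_m$ is the Jacobian of a change of cusp (compare \cite[Lemma 4]{Eis14}). It is an integer when $\lambda$ and $\det h$ are integral.
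\end{rmk}

\begin{rmk}[Tame level]
At finitely many $v\nmid p$, such as those dividing $\fb$, one may prefer the section supported on the big cell with $f_v(\eta\nn(b_vx))=\mathbf{1}_{\Lambda_v}(x)$. This amounts to putting $X_v=0$ in \eqref{fv}. All our results then hold with the factors $Z_v$ and $P_v$ omitted and with a smaller level at $v$.
\end{rmk}

\section{Differential operators}\label{diff}

This section only recalls the operators that appear in Corollary \ref{vector}. For each $\sigma\in\Sigma$, let $\kappa_{\sigma,1}\geq\dots\geq\kappa_{\sigma,n}\geq\kappa_{\sigma,n+1}=0$ be integers. Writing $\det_j$ for the upper left $j\times j$ minor, put
\[
\zeta_\kappa(\beta)=\prod_{\sigma\in\Sigma}\prod_{j=1}^n{\det}_j(\sigma(\beta))^{\kappa_{\sigma,j}-\kappa_{\sigma,j+1}}.
\]
This polynomial is a highest weight vector, of weight $\kappa$ in each factor, for $\prod_\sigma(\GL_n\times\GL_n)$. It defines a continuous function $\Lambda_p\to\OCp$.

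The Gauss--Manin connection gives two operators that tensor the weight with the representation generated by $\zeta_\kappa$. The Hodge splitting gives the $C^\infty$ Maass--Shimura operator, and the unit root splitting gives a $p$-adic operator. Let $D(\zeta_\kappa)$ and $\theta(\zeta_\kappa)$ be their $\zeta_\kappa$-components, in the standard complex basis and the canonical $p$-adic basis of differentials respectively. For a form of weight $(k,\nu)$, denote the highest weight of the result by $\kappa\cdot\kappa_{k,\nu}$.

We quote two properties from \cite{Eis12}; see also \cite[Section 3]{Eis16} for the operators over a general CM field, and \cite[Chapter II]{Kat} for the original argument.
\begin{enumerate}
\item[(D1)] On forms of scalar weight, $\theta(\zeta_\kappa)$ multiplies the coefficient of $q^\beta$ by $\zeta_\kappa(\beta)$.
\item[(D2)] Let $f$ be a holomorphic form of weight $(k,\nu)$ defined over $\bar\Q$. Let $\underline{A}$ be an ordinary CM point over $\bar\Q\cap\OCp$ with an Igusa structure, and let $(z,g)$ be the corresponding complex point. Then the two operators, applied to $f$, have the same algebraic value at $\underline{A}$. In particular, if the diagonal period matrices $\Omega_\infty$ and $\Omega_p$ carry the complex and $p$-adic bases to a common algebraic basis, then
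\[
(\kappa\cdot\kappa_{k,\nu})(\Omega_p)^{-1}\,\theta(\zeta_\kappa)f(\underline{A})=(\kappa\cdot\kappa_{k,\nu})(\Omega_\infty)^{-1}\,D(\zeta_\kappa)f(z,g).
\]
\end{enumerate}

\section{The Eisenstein measure}\label{meas}

\subsection{$p$-adic Eisenstein series}
Consider functions $F$ on $\OO_{K,p}^\times\times\GL_n(\OO_{E,p})$ such that
\begin{equation}\label{unit}
F(ex,\N(e)^{-1}y)=\N_{k,\nu}(e)F(x,y)\qquad\text{for all }e\in\OO_K^\times .
\end{equation}
Suppose first that $F$ is locally constant and complex valued. Expand
\[
F(x,\N(x)^{-1}t)=\sum_\varepsilon\varepsilon(x)\phi_\varepsilon(t)
\]
in finite-order characters $\varepsilon$ of $\OO_{K,p}^\times$. By \eqref{unit}, each $\varepsilon$ that occurs agrees with $\N_{k,\nu}$ on $\OO_K^\times$. The Eisenstein series attached to $F$ is
\[
G_{k,\nu,F}=\frac1{h_K}\sum_\varepsilon\sum_\psi G_{\psi,\phi_\varepsilon},
\]
where $\psi$ runs over the characters of type $(k,\nu)$ extending $\varepsilon$. The average over $\psi$ removes the nonprincipal ideals from \eqref{expansion}. By \eqref{principal}, the $q$-expansion of $G_{k,\nu,F}$ at $m$ is
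\begin{equation}\label{GF}
\sum_{\beta\in L_m^+}\sum_{(a)}c_m(\beta,(a))\,F\bigl(a,\N(a)^{-1}\beta\bigr)\,\N_{k,\nu}(a^{-1}\det\beta)\,\N_{E/\Q}(\det\beta)^{-n}\,q^\beta .
\end{equation}
(When $h_K>1$, the linear combination of characters is left implicit in \cite{Eis14}. We take the average because it yields the expansion prescribed in \cite[Theorems 2 and 10]{Eis14}. Proposition \ref{big} interpolates each $G_{\psi,\phi}$ separately, so it covers any other choice too.)

Formula \eqref{GF} also makes sense when $F$ is continuous with values in a $p$-adic ring over which $\N_{k,\nu}$ is defined. In that case $G_{k,\nu,F}$ denotes the $p$-adic form with these $q$-expansions. Its existence is part of Theorem \ref{main}.

\subsection{Construction of the measure}
Let $\mathcal{Y}=\mathcal{X}\times\GL_n(\OO_{E,p})$. To a function $\Psi$ on $\mathcal{Y}$ we attach the formal series
\[
I_m(\Psi)=\sum_{\beta\in L_m^+}\N_{E/\Q}(\det\beta)^{-n}\sum_\fa c_m(\beta,\fa)\,\Psi(\fa,\beta)\,q^\beta .
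\]
Each coefficient is a finite $\Z_{(p)}$-linear combination of values of $\Psi$. So $I_m$ preserves $p$-integrality and congruences. Theorem \ref{fourier} says that
\begin{equation}\label{moment}
I_m\bigl(\hat\psi(x)\,\phi(t)\,\N_{E/\Q}(\det t)^k\bigr)\ \text{ is the $q$-expansion of $G_{\psi,\phi}$ at $m$.}
\end{equation}

\begin{prop}\label{big}
There is a unique $\V(\OO)$-valued measure $\tilde\mu$ on $\mathcal{Y}$ with the following property. For every $p$-adic ring $R$ and every continuous $\Psi:\mathcal{Y}\to R$, the form $\int\Psi\,d\tilde\mu\in\V(R)$ has $q$-expansion $I_m(\Psi)$ at each cusp $m$.
\end{prop}

\begin{proof}
Fix one character $\psi_0$ of some type $(k,0)$ with $k\geq n$. The function
\[
\Psi_0(x,t)=\hat\psi_0(x)\,\N_{E/\Q}(\det t)^k
\]
is continuous, with values in $\OCp^\times$. Let $W\subseteq\mathcal{Y}$ be compact and open, and let $j\geq1$. Choose a locally constant function $\Psi_1:\mathcal{Y}\to\bar\Q\cap\OCp$ with
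\[
\Psi_0\Psi_1\equiv\mathbf{1}_W\pmod{p^j}.
\]
Expanding $\Psi_1$ in finite-order characters of $\mathcal{X}$ writes $\Psi_0\Psi_1$ as a finite sum of functions as in \eqref{moment}, all of type $(k,0)$. So the series $I_m(\Psi_0\Psi_1)$ are the $q$-expansions of a holomorphic form. Their coefficients lie in $\bar\Q\cap\OCp$. By Theorem \ref{qexp}(b), this form lies in $\V(\OCp)$.

Its reduction modulo $p^j$ has $q$-expansions $I_m(\mathbf{1}_W)\bmod p^j$. By Theorem \ref{qexp}(a), these reductions lie in $\V(\OO/p^j)$ and are compatible as $j$ varies. They define an element $\tilde\mu(W)\in\V(\OO)$ with $q$-expansions $I_m(\mathbf{1}_W)$. By Theorem \ref{qexp}(a) again, $\tilde\mu(W)$ is unique and additive in $W$. So $\tilde\mu$ is a measure.

Modulo an open ideal of $R$, a continuous $\Psi$ is a finite linear combination of functions $\mathbf{1}_W$. This gives the assertion for all $\Psi$.
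\end{proof}

In the definition of $\mathcal{G}_n$, a unit $e$ is embedded as $(e,\N(e))$. So the map
\begin{equation}\label{coord}
(x,y)\longmapsto\bigl(x,\N(x)y^{-1}\bigr)
\end{equation}
is a homeomorphism from $\mathcal{G}_n$ onto the compact open subset $\mathcal{X}^0\times\GL_n(\OO_{E,p})$ of $\mathcal{Y}$.

\begin{thm}[Eischen's measure]\label{main}
There is a $\V$-valued measure $\mu_{\fb,n}$ on $\mathcal{G}_n$ with the following property. Let $k\geq n$ and $\nu\in\Z^\Sigma$, and let $F$ be a continuous function satisfying \eqref{unit}, with values in a $p$-adic ring $R$ over which $\N_{k,\nu}$ is defined. Then $G_{k,\nu,F}$ exists in $\V(R)$, and
\[
\int_{\mathcal{G}_n}H_{k,\nu,F}\,d\mu_{\fb,n}=G_{k,\nu,F},\qquad
H_{k,\nu,F}(x,y)=\frac{F(x,y^{-1})}{\N_{k,\nu}\bigl(x\,\N(x)^{-n}\det y\bigr)}.
\]
If $F$ is locally constant with values in $\bar\Q\cap\OCp$, this form is the holomorphic Eisenstein series of weight $(k,\nu)$ attached to $F$. In particular, for every continuous $H:\mathcal{G}_n\to R$,
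\[
\int_{\mathcal{G}_n}H\,d\mu_{\fb,n}=G_{n,0,F},\qquad
F(x,y)=\frac{H(x,y^{-1})}{\N_{n,0}\bigl(x^{-1}\N(x)^n\det y\bigr)}.
\]
\end{thm}

\begin{proof}
Let $\mu_{\fb,n}$ be the restriction of $\tilde\mu$ along \eqref{coord}. By Proposition \ref{big}, the coefficient of $q^\beta$ in $\int H\,d\mu_{\fb,n}$ at the cusp $m$ is
\begin{equation}\label{masses}
\N_{E/\Q}(\det\beta)^{-n}\sum_{(a)}c_m(\beta,(a))\,H\bigl(a,\N(a)\beta^{-1}\bigr).
\end{equation}
By \eqref{unit}, $H_{k,\nu,F}$ is a function on $\mathcal{G}_n$. It satisfies
\[
H_{k,\nu,F}\bigl(a,\N(a)\beta^{-1}\bigr)=F\bigl(a,\N(a)^{-1}\beta\bigr)\,\N_{k,\nu}(a^{-1}\det\beta).
\]
So its integral has the $q$-expansions \eqref{GF}. For locally constant $F$, Theorem \ref{qexp} identifies the integral with the holomorphic Eisenstein series. In the last assertion, the given $F$ satisfies \eqref{unit} in weight $(n,0)$, and $H_{n,0,F}=H$.
\end{proof}

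\subsection{Vector weights and CM points}

\begin{cor}\label{vector}
Let $k\geq n$, and let $F$ be a locally constant function with values in $\bar\Q\cap\OCp$ that satisfies \eqref{unit}. Put $H(x,y)=H_{k,\nu,F}(x,y)\,\zeta_\kappa(\N(x)y^{-1})$. Then
\[
\int_{\mathcal{G}_n}H\,d\mu_{\fb,n}=\theta(\zeta_\kappa)G_{k,\nu,F}.
\]
Evaluation at any point $\underline{A}$ of the Igusa tower over a $p$-adic ring $R$ gives an $R$-valued measure $\mu_{\fb,n}(\underline{A})$. If $\underline{A}$ is a CM point as in \textup{(D2)}, then
\[
(\kappa\cdot\kappa_{k,\nu})(\Omega_p)^{-1}\int_{\mathcal{G}_n}H\,d\mu_{\fb,n}(\underline{A})
=(\kappa\cdot\kappa_{k,\nu})(\Omega_\infty)^{-1}\,D(\zeta_\kappa)G_{k,\nu,F}(z,g).
\]
\end{cor}

\begin{proof}
At every point occurring in \eqref{masses} we have $\N(x)y^{-1}=\beta$. So the factor $\zeta_\kappa(\N(x)y^{-1})$ multiplies the coefficient of $q^\beta$ by $\zeta_\kappa(\beta)$, and (D1) gives the first formula. Evaluation at $\underline{A}$ is a ring homomorphism $\V(\OO)\to R$, so it carries measures to measures. The second formula is then (D2).
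\end{proof}

In \cite[Theorem 15]{Eis14}, the $C^\infty$ form $D(\zeta_\kappa)G_{k,\nu,F}$ is written as a constant times a form denoted $G_{k,\nu,\zeta_\kappa,F}(z,k/2)$.

\section{Remarks about large weights and the case $n=1$}\label{rem}

\subsection{Large weights}
The proof of Proposition \ref{big} uses a single weight $k$, which may be taken so large that $\mathcal{E}$ converges at $s=0$. In that case $\mathcal{E}$ is visibly holomorphic in $z$, and its Fourier series converges automatically. So the existence of the measure needs neither the continuation in Lemma \ref{arch} nor the estimates in the two lemmas. They serve only to identify the moments of small weight with classical Eisenstein series.

\subsection{The case $n=1$}
Let $n=1$, $v\nmid p\Delta$, and $0\neq\beta\in\OO_{E,v}$. Summing over the sets $\ord_vx=-j$ gives directly
\[
B_v(\beta;X)=(1-X)\sum_{j=0}^{\ord_v\beta}(q_vX)^j .
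\]
The factor $1-X$ is the one predicted by Lemma \ref{fin}: it records that $\beta$ is not the zero matrix. The remaining factors, multiplied over $v$ as in \eqref{cdef}, form a sum over the ideal divisors of $\beta$ prime to $p\Delta$. These are the divisor sums familiar from \cite{Ser} and \cite[Chapter III]{Kat}.

\begin{thebibliography}{EHLS20}

\bibitem[BS00]{BS} S. B\"ocherer and C.-G. Schmidt, \emph{$p$-adic measures attached to Siegel modular forms}, Ann. Inst. Fourier \textbf{50} (2000), 1375--1443.

\bibitem[CY20]{CY} S. Cho and T. Yamauchi, \emph{A reformulation of the Siegel series and intersection numbers}, Math. Ann. \textbf{377} (2020); arXiv:1805.01666.

\bibitem[Eis12]{Eis12} E. Eischen, \emph{$p$-adic differential operators on automorphic forms on unitary groups}, Ann. Inst. Fourier \textbf{62} (2012), 177--243.

\bibitem[Eis14]{Eis14} E. Eischen, \emph{A $p$-adic Eisenstein measure for vector-weight automorphic forms}, Algebra Number Theory \textbf{8} (2014), 2433--2469. Statement numbers refer to arXiv:1302.7229.

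\bibitem[Eis15]{Eis15} E. Eischen, \emph{A $p$-adic Eisenstein measure for unitary groups}, J. Reine Angew. Math. \textbf{699} (2015), 111--142.

\bibitem[Eis16]{Eis16} E. Eischen, \emph{Differential operators, pullbacks, and families of automorphic forms on unitary groups}, Ann. Math. Qu\'ebec \textbf{40} (2016), 55--82.

\bibitem[EHLS20]{EHLS} E. Eischen, M. Harris, J.-S. Li, and C. Skinner, \emph{$p$-adic $L$-functions for unitary groups}, Forum Math. Pi \textbf{8} (2020), e9.

\bibitem[FK94]{FK} J. Faraut and A. Kor\'anyi, \emph{Analysis on symmetric cones}, Oxford University Press, 1994.

\bibitem[HLS06]{HLS} M. Harris, J.-S. Li, and C. Skinner, \emph{$p$-adic $L$-functions for unitary Shimura varieties I: Construction of the Eisenstein measure}, Doc. Math., Extra Volume Coates (2006), 393--464.

\bibitem[Hid04]{Hid04} H. Hida, \emph{$p$-adic automorphic forms on Shimura varieties}, Springer, 2004.

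\bibitem[Hid05]{Hid05} H. Hida, \emph{$p$-adic automorphic forms on reductive groups}, Ast\'erisque \textbf{298} (2005), 147--254.

\bibitem[Kar79]{Kar} M. Karel, \emph{Functional equations of Whittaker functions on $p$-adic groups}, Amer. J. Math. \textbf{101} (1979), 1303--1325.

\bibitem[Kat78]{Kat} N. Katz, \emph{$p$-adic $L$-functions for CM fields}, Invent. Math. \textbf{49} (1978), 199--297.

\bibitem[KS97]{KS} S. Kudla and W. J. Sweet, \emph{Degenerate principal series representations for $U(n,n)$}, Israel J. Math. \textbf{98} (1997), 253--306.

\bibitem[Lan12]{Lan12} K.-W. Lan, \emph{Comparison between analytic and algebraic constructions of toroidal compactifications of PEL-type Shimura varieties}, J. Reine Angew. Math. \textbf{664} (2012), 163--228.

\bibitem[Lan13]{Lan13} K.-W. Lan, \emph{Arithmetic compactifications of PEL-type Shimura varieties}, Princeton University Press, 2013.

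\bibitem[LR20]{LR} Z. Liu and G. Rosso, \emph{Non-cuspidal Hida theory for Siegel modular forms and trivial zeros of $p$-adic $L$-functions}, Math. Ann. \textbf{378} (2020); arXiv:1803.10273.

\bibitem[Maa71]{Maa} H. Maass, \emph{Siegel's modular forms and Dirichlet series}, Lecture Notes in Math. 216, Springer, 1971.

\bibitem[Mar26]{Mar} D. Marcil, \emph{Eisenstein measure for $P$-ordinary representations on unitary groups}, arXiv:2612.36172 (2026).

\bibitem[Miy89]{Miy} T. Miyake, \emph{Modular forms}, Springer, 1989.

\bibitem[Ser73]{Ser} J.-P. Serre, \emph{Formes modulaires et fonctions z\^eta $p$-adiques}, Lecture Notes in Math. 350, Springer, 1973, 191--268.

\bibitem[Shi82]{Shi82} G. Shimura, \emph{Confluent hypergeometric functions on tube domains}, Math. Ann. \textbf{260} (1982), 269--302.

\bibitem[Shi83]{Shi83} G. Shimura, \emph{On Eisenstein series}, Duke Math. J. \textbf{50} (1983), 417--476.

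\bibitem[Shi97]{Shi97} G. Shimura, \emph{Euler products and Eisenstein series}, CBMS Regional Conference Series 93, Amer. Math. Soc., 1997.

\end{thebibliography}

\end{document}
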